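\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\D}{\mathsf{D}}

\title{\bf Global solutions of the nonlocal NLS\\ in the whole subcritical Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global generalized solutions of the nonlocal NLS
$$iu_t+\partial_x^2u+\alpha u^2\,\overline{u(t,-x)}=0$$
for data in $H^\sigma(\R)$ and every $\sigma>-1/2$. No condition is placed on the size, symmetry, spectrum or Fourier support of the data. For every datum and almost every $(t,x)$, the solution is a meromorphic function of $\alpha$. For all but countably many $\alpha$ it is defined almost everywhere, and it is the limit in measure of the solutions with smooth data, continued through their singularities. The exponent $-1/2$ cannot be lowered. The usual form of well-posedness fails for every $\sigma<0$: smooth data that blow up before any given time are dense in $H^\sigma$. For the nonlocal derivative NLS we obtain such global solutions for $\sigma>1/2$, and arbitrarily fast blow-up from small data for $\sigma<1/2$.
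\end{abstract}

\section{Introduction}

Write $u^*(t,x)=\overline{u(t,-x)}$ and let $\alpha\ne0$ be real. We study the nonlocal nonlinear Schr\"odinger equation (NNLS) on the line,
\begin{equation}\label{NNLS}
iu_t+\partial_x^2u+\alpha u^2u^*=0,\qquad u(0)=u_0,
\end{equation}
and the nonlocal derivative NLS (NdNLS), which we take in the form
\begin{equation}\label{NdNLS}
iv_t+\partial_x^2v-\alpha v^2\partial_x(v^*)-\frac{\alpha^2}{2}v^3(v^*)^2=0,\qquad v(0)=v_0.
\end{equation}
For smooth decaying solutions, \eqref{NdNLS} is gauge equivalent to $iu_t+\partial_x^2u+\alpha uu^*\partial_xu=0$; see \cite{SSZ} and \cite[Proposition 3.1]{CLW}. Both equations are time reversible, so we only consider $t>0$.

NNLS is due to Ablowitz and Musslimani \cite{AM}. It is integrable, but its conserved quantities, such as $\int uu^*dx$, have no sign. Genoud \cite{Gen} showed that solutions which are arbitrarily small in $H^1$ can blow up. A global theory for general data must therefore pass through singularities. By inverse scattering, Zhao and Fan \cite{ZF} obtained global solutions for data in the weighted space $H^{1,1}$ with small $L^1$ norm, and Takaoka \cite{Tak} lowered the weight to $H^{1,s}$, $s>1/2$. Rybalko and Shepelsky \cite{RS} continued solutions beyond blow-up for $H^{1,1}$ data near multisoliton profiles. For a nonlocal derivative NLS with small weighted data, see Li, Liu and Fan \cite{LLF}.

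For even data, NNLS is the usual cubic NLS. That equation is globally well-posed in $L^2$ by Tsutsumi \cite{Tsu}, and in $H^\sigma$ for all $\sigma>-1/2$ by Harrop-Griffiths, Killip and Visan \cite{HKV}. The usual derivative NLS is globally well-posed in $H^{1/2}$ \cite{BP} and in $L^2$ \cite{HKNV}. Chen, Lu and Wang \cite{CLW} pointed out the difficulty of obtaining nonlocal counterparts of such theorems, and in particular of reaching $H^\sigma$, $\sigma>-1/2$, for NNLS with data that are not even. They constructed large global solutions in the very rough spaces $E^s_\sigma$, with norm $\|\langle\xi\rangle^\sigma2^{s|\xi|}\widehat f\|_2$ and $s<0$, provided that the Fourier transform of the datum is supported in a half-line $[\varepsilon_0,\infty)$, $\varepsilon_0>0$. Nakanishi and Wang \cite{NW} extended this theory to very general equations, again under a one-sided support condition.

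Here we treat NNLS in the whole range $\sigma>-1/2$ with no such condition. We also show that below $L^2$ the answer cannot take the form it has for the cubic NLS.

\subsection{Function spaces $L^0$ and $\mathcal H^\sigma$}

Put $\R^2_+=\{(t,x):t>0\}$. Measurable functions $u_n$ converge to $u$ \emph{locally in measure} on $A\subset\R^2_+$ if
$$
|\{(t,x)\in A\cap B:\ |u_n-u|>\varepsilon\}|\to0
$$
for every compact $B\subset\R^2_+$ and every $\varepsilon>0$. Our solutions lie in $L^0$, the space of measurable functions on $\R^2_+$ with this convergence.

Besides $H^\sigma$, our proof covers the larger spaces of data
$$
\mathcal H^\sigma=H^\sigma+\mathscr FH^\sigma=H^\sigma+\langle x\rangle^{-\sigma}L^2,\qquad -1/2<\sigma\le0.
$$
Each $L^p$ with $1<p<\infty$ is contained in one of them.

A \emph{Schwartz solution} on $[0,T]$ is a solution in $C^\infty([0,T];\Sw)$. For Schwartz data, $T_{\max}$ denotes the supremum of the times $T$ for which such a solution exists.

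\subsection{Critical spaces}

The scaling-critical Sobolev exponent is $-1/2$ for NNLS and $0$ for NdNLS. For the local equations, scaling predicts the threshold of well-posedness correctly. For the nonlocal equations it does not. The contraction argument of \cite{Tsu} shows that NNLS is locally well-posed in $L^2$, and we shall see that it is ill-posed in every $H^\sigma$ with $\sigma<0$. The exponent $-1/2$ is instead the threshold for solving NNLS in $L^0$.

\subsection{Main results}

\begin{thm}\label{main}
Let $\sigma>-1/2$. With every $u_0\in H^\sigma$, Definition \ref{defsol} associates a measurable singular set $\Sigma_\alpha(u_0)\subset\R^2_+$, symmetric in $x$, and a function $\mathcal U_\alpha(u_0)\in L^0$. They have the following properties.
\begin{itemize}
\item[\rm(i)] If $u_0\in\Sw$, then $\Sigma_\alpha(u_0)$ is closed, and outside it $\mathcal U_\alpha(u_0)$ is a smooth solution of NNLS. The strip $0<t<T_{\max}$ contains no singular point, and there $\mathcal U_\alpha(u_0)$ is the Schwartz solution. If $u_0\in C_c^\infty$, there are only finitely many singular points at each time.
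\item[\rm(ii)] If $u_{0,n}\to u_0$ in $H^\sigma$, then $\mathcal U_\alpha(u_{0,n})\to\mathcal U_\alpha(u_0)$ locally in measure on $\R^2_+\setminus\Sigma_\alpha(u_0)$.
\item[\rm(iii)] Let $u_0\in H^\sigma$. For almost every $(t,x)$, and for every $(t,x)$ if $u_0\in\Sw$, there is a meromorphic function on $\C$, regular at $0$, whose value at $\alpha$ is $\mathcal U_\alpha(u_0)(t,x)$ whenever $(t,x)\notin\Sigma_\alpha(u_0)$. The set $\Sigma_\alpha(u_0)$ has measure zero for all but countably many $\alpha$.
\item[\rm(iv)] For each $\alpha$, the set $\mathcal R_\alpha=\{u_0\in H^\sigma:|\Sigma_\alpha(u_0)|=0\}$ is a dense $G_\delta$. It contains $C_c^\infty$ and all but countably many points of every ray $\{cu_0:c>0\}$. The map $\mathcal U_\alpha:\mathcal R_\alpha\to L^0$ is the unique continuous extension of its restriction to $C_c^\infty$.
\end{itemize}
For $-1/2<\sigma\le0$ the same holds with $\mathcal H^\sigma$ in place of $H^\sigma$.
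\end{thm}

The next theorem shows that below $L^2$ one cannot avoid the singularities by shortening the time interval, and that the exponent $-1/2$ cannot be lowered.

\begin{thm}\label{ill}
Consider NNLS.
\begin{itemize}
\item[\rm(i)] Let $\sigma<0$ and $T>0$. The Schwartz data with $T_{\max}\le T$ are dense in $H^\sigma$.
\item[\rm(ii)] Let $\sigma<-1/2$. There are $T>0$ and Schwartz solutions $u_N$ on $[0,T]$ such that $u_N(0)\to0$ in $H^\sigma$, while $|u_N|\ge1/2$ on $[0,T]\times[-1,1]$.
\end{itemize}
\end{thm}

\begin{rem}
We comment on the meaning and scope of these statements.
\begin{itemize}
\item[(i)] For Schwartz data the continuation past blow-up involves no choice. At a given $(t,x)$ the Schwartz solution exists for small $|\alpha|$, and $\mathcal U_\alpha(u_0)(t,x)$ is its meromorphic continuation in $\alpha$.
\item[(ii)] As in \cite{HKV}, solutions with rough data are limits of solutions with smooth data. We do not claim that they solve \eqref{NNLS} in distributions. By Theorem \ref{main}(ii), any $L^1_{\rm loc}$ limit of Schwartz solutions whose data converge to $u_0$ in $H^\sigma$ agrees with $\mathcal U_\alpha(u_0)$ almost everywhere off $\Sigma_\alpha(u_0)$. This applies, for example, to the local $L^2$ solutions.
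\item[(iii)] For $s<0$ the multiplier $2^{s\xi}$ is the complex translation $x\mapsto x+i|s|\log2$, a symmetry of NNLS. It maps the NNLS data of \cite{CLW} into $H^\sigma$. After this translation, Theorem \ref{main} applies whenever $\langle\xi\rangle^\sigma2^{s\xi}\widehat u_0\in L^2$, whatever the support of $\widehat u_0$.
\item[(iv)] We do not know whether the exceptional data allowed in Theorem \ref{main}(iv) exist. The endpoint $\sigma=-1/2$ is also left open.
\end{itemize}
\end{rem}

For the derivative equation we have the following.

\begin{thm}\label{main2}
Consider NdNLS \eqref{NdNLS}.
\begin{itemize}
\item[\rm(i)] Let $\sigma>1/2$. Then statements {\rm(i)--(iv)} of Theorem \ref{main} hold for NdNLS with data in $H^\sigma$.
\item[\rm(ii)] Let $\sigma<1/2$ and $T>0$. There are Schwartz data of arbitrarily small $H^\sigma$ norm with $T_{\max}\le T$.
\end{itemize}
\end{thm}

Thus the $L^2$ theory of \cite{HKNV} has no nonlocal analogue, even locally in time and for small data. We have not decided whether (i) extends to $0<\sigma\le1/2$.

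\subsection{Main ideas}

Both equations are reductions of the AKNS system \cite{AKNS}
\begin{equation}\label{AKNS}
iq_t+\partial_x^2q=2q^2r,\qquad -ir_t+\partial_x^2r=2r^2q .
\end{equation}
For NNLS one takes $q=u$ and $r=-\frac\alpha2u^*$. We use neither conservation laws nor scattering data, and we never control the solution at intermediate times.

Fix $(t,x)$. For each complex spectral parameter $\lambda$, we solve the Lax pair along the segment from $(0,x+4t\operatorname{Re}\lambda)$ to $(t,x)$. On this segment the leading part of the Lax pair is purely oscillatory, so the transfer matrix is bounded on the whole $\lambda$-plane. It fails to be holomorphic only because the foot of the segment moves with $\lambda$. It therefore solves a $\bar\partial$-equation whose coefficient is the initial datum times a unimodular factor.

After a Fourier transform, this equation can be estimated by taking absolute values. The outcome is that $q(t,x)$ is a meromorphic function of the \emph{free} solutions at the same time $t$, measured in a weighted $L^2$ space. Far from $x$ the weight is $|x'-x|^{-2\gamma}$, and any $0<\gamma<1/2$ is allowed. By local smoothing for the free equation, this norm is finite for almost every $(t,x)$ when the data lie in $H^\sigma$ with $\sigma>-\gamma$.

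Several ingredients have well-known sources. The $\bar\partial$-method is classical in inverse scattering \cite{BC}, and non-analytic deformations of Riemann--Hilbert problems were developed in \cite{MM}. Bilman and Miller \cite{BM} used the transfer matrix from a fixed base point to handle arbitrary spectral singularities. The description of singularities by the non-invertibility of a Fredholm operator goes back to Sato's theory \cite{SW}; see \cite{KWXZ} for a recent version for the cubic NLS. Our representation is in the spirit of G\'erard's formula for the Benjamin--Ono equation \cite{Ger}, and the Hilbert--Schmidt bound \eqref{HS} is a relative of those in \cite{KVZ}. The use of Galilean boosts to prove ill-posedness follows \cite{KPV2}.

\subsection{Notations and organization}

We normalize $\widehat f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f\,dx$, so that $\widehat{fg}=\widehat f*\widehat g$. We write $S(t)=e^{it\partial_x^2}$ and $\sigma_3=\operatorname{diag}(1,-1)$. The Dirac mass at $a\in\R$ is $\delta_a$.

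We use the analytic Fredholm theorem \cite{St} in this form. If $K(\beta)$, $\beta\in\C$, is an entire family of compact operators on a Banach space and $I-K(\beta)$ is invertible for one $\beta$, then it is invertible outside a closed discrete set, and its inverse is meromorphic.

We also use the elementary local theory of \eqref{AKNS}. There is $c>0$ such that Schwartz data with
\begin{equation}\label{local}
T\|q_0\|_{H^1}\|r_0\|_{H^1}\le c
\end{equation}
have a unique Schwartz solution on $[0,T]$. It depends holomorphically on the data in each $C([0,T];H^k)$. A Schwartz solution can be continued as long as $q$ and $r$ stay bounded. These facts follow from contraction in $H^1$, the symmetry $(q,r)\mapsto(\beta q,r/\beta)$, and Gronwall's inequality. By uniqueness, the constraint $r=-\frac\alpha2q^*$ is preserved.

Section \ref{s2} contains the analysis of \eqref{AKNS} and the proofs of Theorems \ref{main} and \ref{ill}. Theorem \ref{main2} is proved in Section \ref{s3}.

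\section{Nonlocal NLS}\label{s2}

\subsection{$Z$, $X$ and the multilinear estimates}

Fix $\theta\in(1/2,1)$. Let $Z$ and $X$ be the Banach spaces of functions $F(\zeta)$ on $\R$ and $\nu(\zeta,a)$ on $\R^2$ with norms
$$
\|F\|_Z^2=\int\big(|\zeta|^{-\theta}+|\zeta|^{1-2\theta}\big)|F(\zeta)|^2d\zeta,\qquad
\|\nu\|_X^2=\int|\zeta|^{\theta}\|\nu(\zeta,\cdot)\|_{L^1_a}^2d\zeta .
$$
For $\zeta,\zeta'\neq0$ and a finite measure $h$ on $\R$, put
$$
e_\zeta(b)=\operatorname{sgn}(\zeta)\,e^{-\zeta b}\chi_{\{\zeta b>0\}},\qquad
(\Gamma(\zeta,\zeta')h)(a)=\frac{i}{2\pi(a-i\zeta)}\int e_{\zeta'}(a'-a)\,h(da').
$$
Note that $(\zeta-\partial_a)e_\zeta(a'-a)=\delta_{a'}$. For $F,G\in Z$ define an operator $K=K[F,G]$, a function $\kappa=\kappa[F,G]$ and a functional $\Lambda_F$ by
\begin{align*}
(K\nu)(\zeta,\cdot)&=\iint G(\zeta-\zeta')F(\zeta'-\zeta'')\,\Gamma(\zeta,\zeta')\nu(\zeta'',\cdot)\,d\zeta'd\zeta'',\\
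\kappa(\zeta,\cdot)&=\int G(\zeta-\zeta')F(\zeta')\,\Gamma(\zeta,\zeta')\delta_0\,d\zeta',\\
\Lambda_F\nu&=\iint F(-\zeta)\nu(\zeta,a)\,d\zeta\,da .
\end{align*}

\begin{prop}[Multilinear estimates]\label{multi}
For $F,G\in Z$, the operator $K$ is compact on $X$, and
$$
\|K\|_{X\to X}+\|\kappa\|_X\lesssim\|F\|_Z\|G\|_Z,\qquad|\Lambda_F\nu|\le\|F\|_Z\|\nu\|_X .
$$
\end{prop}

\begin{proof}
By H\"older's inequality, uniformly in $a'$,
\begin{equation}\label{Gamma}
\|\Gamma(\zeta,\zeta')\delta_{a'}\|_{L^1}\lesssim\|(a-i\zeta)^{-1}\|_{L_a^{1/(1-\theta)}}\|e_{\zeta'}\|_{L^{1/\theta}}\lesssim|\zeta|^{-\theta}|\zeta'|^{-\theta}.
\end{equation}
So $\Gamma(\zeta,\zeta')$ maps finite measures to $L^1$ with the same bound. Both factors in H\"older's inequality depend continuously on $\zeta,\zeta'\neq0$ in the indicated norms, so $\Gamma$ is norm continuous. The map $a'\mapsto\Gamma(\zeta,\zeta')\delta_{a'}\in L^1$ is continuous and vanishes at infinity, so its range is relatively compact. The image of the unit ball of $L^1$ under $\Gamma(\zeta,\zeta')$ lies in the closed absolutely convex hull of this range. Hence $\Gamma(\zeta,\zeta')$ is compact on $L^1$.

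Let $J_F(\zeta,\zeta')=|\zeta|^{-\theta/2}|F(\zeta-\zeta')||\zeta'|^{-\theta/2}$. Since $1/2<\theta<1$, we have $|\cdot|^{-\theta}*|\cdot|^{-\theta}=C_\theta|\cdot|^{1-2\theta}$. Therefore
\begin{equation}\label{HS}
\|J_F\|_{L^2(\R^2)}^2=C_\theta\int|\zeta|^{1-2\theta}|F(\zeta)|^2d\zeta\lesssim\|F\|_Z^2 .
\end{equation}
Identify $X$ with $L^2(\R;L^1)$ through multiplication by $|\zeta|^{\theta/2}$. Then $K$ is an integral operator whose kernel takes values in the compact operators on $L^1$. By \eqref{Gamma}, the norm of this kernel at $(\zeta,\zeta'')$ is at most
$$
C\int J_G(\zeta,\zeta')J_F(\zeta',\zeta'')\,d\zeta'.
$$
By \eqref{HS}, this function has $L^2(\R^2)$ norm $\lesssim\|F\|_Z\|G\|_Z$, which bounds $\|K\|$. Moreover, the kernel is a limit in the Bochner $L^2$ norm of finite sums of terms $\chi_{I_1}(\zeta)\chi_{I_2}(\zeta'')L$, with $I_1,I_2$ bounded intervals and $L$ compact. Each such sum defines a compact operator, so $K$ is compact.

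Next, \eqref{Gamma} gives
$$
|\zeta|^{\theta/2}\|\kappa(\zeta,\cdot)\|_{L^1}\lesssim\int J_G(\zeta,\zeta')|\zeta'|^{-\theta/2}|F(\zeta')|\,d\zeta',
$$
and the bound for $\kappa$ follows from \eqref{HS}. The bound for $\Lambda_F$ is the Cauchy--Schwarz inequality.
\end{proof}

Consequently
$$
\Omega=\{(F,G)\in Z\times Z:\ I-K[F,G]\text{ is invertible}\}
$$
is an open neighbourhood of $0$, and
$$
\mathcal N(F,G)=\Lambda_F(I-K[F,G])^{-1}\kappa[F,G]
$$
is holomorphic on $\Omega$. Directly from the definition, for $b\in\R$ and $\beta\in\C\setminus\{0\}$,
\begin{equation}\label{sym}
K[\beta e^{ib\zeta}F,\ \beta^{-1}e^{ib\zeta}G]=e^{ib\zeta}K[F,G]e^{-ib\zeta}.
\end{equation}

\subsection{Linear estimate}

Given data $(q_0,r_0)$ and $(t,x)\in\R^2_+$, put $\ell=\sqrt{2t}$ and
\begin{equation}\label{FG}
\begin{aligned}
F_{t,x}(\zeta)&=\ell\,e^{-i\zeta^2/2}\,(S(t)q_0)(x+\ell\zeta),\\
G_{t,x}(\zeta)&=\ell\,e^{i\zeta^2/2}\,(S(-t)r_0)(x-\ell\zeta).
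\end{aligned}
\end{equation}
Let $c_0=e^{i\pi/4}/\sqrt{2\pi}$. The formula for the kernel of $S(t)$ gives
\begin{equation}\label{fg}
\widehat f=c_0F_{t,x},\quad\widehat g=\overline{c_0}\,G_{t,x},\quad\text{where}\quad
\begin{cases}f(y)=\ell q_0(x+\ell y)e^{iy^2/2},\\ g(y)=\ell r_0(x+\ell y)e^{-iy^2/2}.\end{cases}
\end{equation}
For Schwartz data, $F_{t,x}$ and $G_{t,x}$ are smooth functions of $(t,x)\in\R^2_+$ with values in $\Sw\subset Z$. For rough data we use local smoothing (cf.\ \cite{KPV1}).

\begin{lemma}\label{smoothing}
Let $-1/2<\sigma\le0$ and $\theta>1/2-\sigma$. For every compact $B\subset\R^2_+$,
$$
\iint_B\big(|S(t)q_0(x)|^2+\|F_{t,x}\|_Z^2+\|G_{t,x}\|_Z^2\big)\,dx\,dt\lesssim_B\|q_0\|^2_{\mathcal H^\sigma}+\|r_0\|^2_{\mathcal H^\sigma}.
$$
\end{lemma}

\begin{proof}
Put $\gamma=\theta-1/2\in(-\sigma,1/2)$. The weight of $Z$ is locally integrable and is $O(|\zeta|^{-2\gamma})$ at infinity. Integrating first in $x$, we see that it suffices to prove
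\begin{equation}\label{LS}
\int_I\int_\R\langle x\rangle^{-2\gamma}|S(t)\phi|^2dx\,dt\lesssim_I\|\phi\|^2_{\mathcal H^\sigma}
\end{equation}
for compact intervals $I\subset\R\setminus\{0\}$.

Let $\widehat\phi_N$ be the restriction of $\widehat\phi$ to $N/2\le|\xi|<N$ for dyadic $N\ge2$, and to $|\xi|<1$ for $N=1$. For $N\ge2$, Plancherel's theorem in $t$ gives
$$
\int_\R|S(t)\phi_N(x)|^2dt\lesssim N^{-1}\|\phi_N\|_2^2\qquad\text{for every }x.
$$
We use this for $|x|\le N$, and the unitarity of $S(t)$ for $|x|>N$ or $N=1$. The left side of \eqref{LS} for $\phi_N$ is then $\lesssim N^{-2\gamma}\|\phi_N\|_2^2$. Since $\sum_NN^{-\gamma}\|\phi_N\|_2\lesssim\|\phi\|_{H^\sigma}$, we obtain \eqref{LS} for $\phi\in H^\sigma$.

The case $\widehat\phi\in H^\sigma$ reduces to this one by the identity
\[
|S(t)\phi(x)|=C|t|^{-1/2}\,\big|\big(S(-\tfrac1{4t})\widehat\phi\,\big)(\tfrac x{2t})\big|.\qedhere
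\]
\end{proof}

\subsection{Representation of smooth solutions}

\begin{prop}\label{rep}
Let $(q,r)$ be a Schwartz solution of \eqref{AKNS} on $[0,t]$, $t>0$, with data $(q_0,r_0)$. Then $(F_{t,x},G_{t,x})\in\Omega$ for every $x\in\R$, and
\begin{equation}\label{formula}
q(t,x)=S(t)q_0(x)+\frac1{\sqrt{2t}}\,\mathcal N(F_{t,x},G_{t,x}).
\end{equation}
\end{prop}

Replacing $q(s,y)$ by $\ell q(\ell^2s,x+\ell y)$, and likewise $r$, we may assume in the proof that $t=1/2$, $x=0$ and $\ell=1$. Let $f,g$ be as in \eqref{fg}. On the plane of the variable $z=y+i\eta$ put
$$
\D=\partial_y+i\partial_\eta,\qquad
W(z)=\begin{pmatrix}0&f(y)e^{i\eta^2/2}\\ g(y)e^{-i\eta^2/2}&0\end{pmatrix}.
$$

\begin{lemma}\label{transport}
There is a smooth matrix function $M$ on $\C$ with $\det M=1$ and $\D M=-MW$ such that, uniformly as $|z|\to\infty$,
\begin{equation}\label{asym}
M=I+O(|z|^{-1}),\qquad M_{12}=\frac{q(1/2,0)-f(y)e^{i\eta^2/2}}{iz}+O(|z|^{-2}).
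\end{equation}
\end{lemma}

\begin{proof}
Put
$$
Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad U=-\frac{iz}2\sigma_3+Q,\qquad V_0=i\sigma_3(Q_x-Q^2).
$$
System \eqref{AKNS} is the compatibility condition of the Lax pair
$$
\Psi_x=U\Psi,\qquad\Psi_t=(zU+V_0)\Psi .
$$
The solution $\Psi(t,x;z)$ on $[0,1/2]\times\R$ with $\Psi(0,0;z)=I$ is entire in $z$ and has determinant one. With $y=\operatorname{Re}z$, define
$$
\Phi(z)=\Psi(1/2,0;z)\Psi(0,y;z)^{-1},\qquad M(z)=\Phi(z)e^{-i|z|^2\sigma_3/4}.
$$
Since $\D$ annihilates holomorphic functions, $\D\Phi=-\Phi\,U(0,y;z)$. Also $\D|z|^2=2z$. The diagonal terms cancel, and we get
$$
\D M=-\Phi\,Q(0,y)e^{-i|z|^2\sigma_3/4}=-MW .
$$

To prove \eqref{asym}, restrict the Lax pair to the segment $(s,y(1-2s))$, $0\le s\le1/2$. Then $\Phi$ is the propagator from $s=0$ to $s=1/2$ of
$$
\psi'=\mathcal A\psi,\qquad\mathcal A=(z-2y)U+V_0=\mathcal A_0-\bar zQ+V_0,\qquad\mathcal A_0=\tfrac i2|z|^2\sigma_3 .
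$$
Here $\mathcal A_0$ is skew-Hermitian. If $\varphi\in C^\infty([0,1/2];\Sw)$ is evaluated along the segment, then uniformly in $y$
\begin{equation}\label{segment}
\int_0^{1/2}|\varphi|\,ds\lesssim\langle y\rangle^{-1},\qquad\sup_s|\varphi|+\int_0^{1/2}\Big|\frac{d\varphi}{ds}\Big|\,ds\lesssim1 .
\end{equation}

We perform two normal form steps for large $|z|$. Let $P_1=(iz)^{-1}\sigma_3Q$, so that $[\mathcal A_0,P_1]=\bar zQ$. Then
\begin{align*}
R&:=\mathcal A(I+P_1)-(I+P_1)\mathcal A_0-P_1'\\
&=i\sigma_3Q_x-\frac{2iy}{z}\sigma_3Q^2+V_0P_1-\frac{1}{iz}\sigma_3(Q_t-2yQ_x).
\end{align*}
By \eqref{segment}, the diagonal part $R^d$ is $O(|z|^{-1})$ in $L^1_s$. The off-diagonal part $R^o$ has bounded supremum and bounded variation.

Let $P_2=i|z|^{-2}\sigma_3R^o$, so that $[\mathcal A_0,P_2]=-R^o$, and put $P=I+P_1+P_2$. Then
$$
\mathcal AP-P\mathcal A_0-P'=(R^d-\bar zQP_2)+(V_0P_2-P_2').
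$$
The first bracket is diagonal and $O(|z|^{-1})$ in $L^1_s$. The second is $O(|z|^{-2})$ in $L^1_s$. Since $P^{-1}=I+O(|z|^{-1})$, the function $\phi=P^{-1}\psi$ solves
$$
\phi'=(\mathcal A_0+R_1+R_2)\phi,
$$
where $R_1$ is diagonal, $\|R_1\|_{L^1_s}\lesssim|z|^{-1}$ and $\|R_2\|_{L^1_s}\lesssim|z|^{-2}$. By Gronwall's inequality, its propagator is $(\Delta+O(|z|^{-2}))e^{\mathcal A_0/2}$ with a diagonal matrix $\Delta=I+O(|z|^{-1})$. Hence
$$
M=P(1/2)\big(\Delta+O(|z|^{-2})\big)\,e^{\mathcal A_0/2}P(0)^{-1}e^{-\mathcal A_0/2}.
$$
Inserting $P=I+(iz)^{-1}\sigma_3Q+O(|z|^{-2})$ gives \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
Write $F=F_{1/2,0}$ and $G=G_{1/2,0}$. Suppose that $c\in\{0,1\}$ and that $\nu\in X$ satisfies
\begin{equation}\label{eqnu}
\nu=c\kappa+K\nu .
\end{equation}
We shall build from $\nu$ a solution of $\D m=-mW$ and compare it with $M$. All convolutions below are in $\zeta$.

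{\it Step 1. Integrability.} Let $\nu_1=c\,\delta_0(\zeta)\delta_0(a)+\nu$ and $h=\widehat f*\nu_1$. For each $\zeta$, $h(\zeta,\cdot)$ is a finite measure in $a$. Denote its total variation by $H(\zeta)$, and put $A(\zeta)=\|\nu(\zeta,\cdot)\|_{L^1}$. Then
$$
H\le|\widehat f|+|\widehat f|*A .
$$
Since $\nu\in X$, we have $A\in L^1+L^2$. Hence $H\in L^2\cap L^\infty$, and so $|\zeta|^{-\theta}H\in L^1$. By \eqref{eqnu} and \eqref{Gamma},
$$
A\lesssim|\zeta|^{-\theta}\Big(|\widehat g|*\big(|\cdot|^{-\theta}H\big)\Big).
$$
The convolution is in $L^1\cap L^\infty$, so $A\in L^1$. Thus $\nu\in L^1(\R^2)$, and $H\in L^1\cap L^\infty$.

{\it Step 2. The $\bar\partial$-equation.} Put
$$
\nu_2(\zeta,a)=i\int e_\zeta(a'-a)\,h(\zeta,da').
$$
Its $L^{1/\theta}_a$ norm is $\lesssim|\zeta|^{-\theta}H(\zeta)$, so $\nu_2\in L^1_\zeta L_a^{1/\theta}$. Since $|c_0|^2=1/2\pi$, equation \eqref{eqnu} says that $\nu=(a-i\zeta)^{-1}\widehat g*\nu_2$. Therefore, in $\Sw'(\R^2)$,
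\begin{equation}\label{fourier}
(a-i\zeta)\nu_1=\widehat g*\nu_2,\qquad(\zeta-\partial_a)\nu_2=i\widehat f*\nu_1 .
\end{equation}
Define tempered distributions
$$
n_j(y,\eta)=\iint e^{i(y\zeta+\eta a+a^2/2)}\nu_j(\zeta,a)\,d\zeta\,da,\qquad j=1,2.
$$
Under this transform, $\D$ corresponds to $i\zeta-a$, and multiplication by $\eta$ corresponds to $i\partial_a-a$. So \eqref{fourier} becomes
$$
\D n_1=-gn_2,\qquad(\D-\eta)n_2=-fn_1 .
$$
Equivalently, the row vector $m=(n_1,e^{i\eta^2/2}n_2)$ solves $\D m=-mW$.

Let $C_0$ denote the continuous functions on $\R^2$ that vanish at infinity. By Step 1 and the Riemann--Lebesgue lemma, $n_1-c\in C_0$. We claim that $n_2\in C_0$ too. For $\varepsilon>0$, the function $\chi_{\{|\zeta|>\varepsilon\}}\nu_2$ is in $L^1(\R^2)$, so its transform is in $C_0$. The total variation of $e_\zeta$ is $2$, so van der Corput's lemma gives
$$
\sup_{\zeta\ne0,\ \eta,\ a'}\Big|\int e^{i(\eta a+a^2/2)}e_\zeta(a'-a)\,da\Big|<\infty .
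$$
As $H\in L^1$, these transforms converge uniformly when $\varepsilon\to0$. They also converge to $n_2$ in $\Sw'$, which proves the claim.

{\it Step 3. Invertibility.} The continuous function $mM^{-1}$ is annihilated by $\D$, so it is entire. It tends to $(c,0)$ at infinity. By Liouville's theorem,
$$
m=(c,0)M .
$$
If $c=0$, this gives $n_1=0$ and hence $\nu=0$. So $I-K$ is injective. Since $K$ is compact, $(F,G)\in\Omega$.

{\it Step 4. Reconstruction.} Now take $c=1$ and $\nu=(I-K)^{-1}\kappa$. Then $M_{11}=n_1$ and $\D M_{12}=-fe^{i\eta^2/2}n_1$. Multiply by $e^{-\varepsilon|z|^2}$ and integrate by parts:
$$
2\varepsilon\iint zM_{12}\,e^{-\varepsilon|z|^2}dy\,d\eta=-\iint f(y)e^{i\eta^2/2-\varepsilon|z|^2}n_1\,dy\,d\eta .
$$
By \eqref{asym} and $f\in L^1$, the left side tends to $-2\pi i\,q(1/2,0)$ as $\varepsilon\to0$. On the right we insert the definition of $n_1$. The integral $\int e^{(i/2-\varepsilon)\eta^2+i\eta a}d\eta$ is bounded by $\sqrt{2\pi}$ and tends to $\sqrt{2\pi}\,e^{i\pi/4}e^{-ia^2/2}$. Since $\nu_1$ is a finite measure, dominated convergence gives
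$$
q(1/2,0)=c_0^{-1}\iint\widehat f(-\zeta)\,\nu_1(d\zeta,da)=F(0)+\Lambda_F\nu .
$$
As $F(0)=S(1/2)q_0(0)$, this is \eqref{formula}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $\theta\in(1/2,1)$ with $\theta>1/2-\sigma$. If $\sigma>0$, we apply Lemma \ref{smoothing} through the embedding $H^\sigma\subset\mathcal H^0$.

\begin{defi}\label{defsol}
Let $q_0=u_0$ and $r_0^\alpha=-\frac\alpha2u_0^*$. Define $F_{t,x}$ and $G^\alpha_{t,x}$ by \eqref{FG} for the data $(q_0,r^\alpha_0)$. The set $\Sigma_\alpha(u_0)$ consists of the points $(t,x)$ for which at least one of the two pairs $(F_{t,\pm x},G^\alpha_{t,\pm x})$ does not belong to $\Omega$. Outside $\Sigma_\alpha(u_0)$, the function $\mathcal U_\alpha(u_0)$ is the right side of \eqref{formula}. On $\Sigma_\alpha(u_0)$ we set it equal to $0$.
\end{defi}

By Lemma \ref{smoothing} and density, $F_{t,x}$ and $G^\alpha_{t,x}$ belong to $L^2_{\rm loc}(\R^2_+;Z)$. Hence $\Sigma_\alpha(u_0)$ and $\mathcal U_\alpha(u_0)$ are measurable. For $\beta\in\C$ write
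$$
K_\beta(t,x)=K[F_{t,x},G^\beta_{t,x}],
$$
and let $u_\beta(t,x)$ be the corresponding right side of \eqref{formula}.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Proof of {\rm(iii)}.} For almost every $(t,x)$, and for every $(t,x)$ if $u_0\in\Sw$, the operators $K_\beta(t,\pm x)$ are polynomials in $\beta$ with compact coefficients and no constant term. By the analytic Fredholm theorem, $u_\beta(t,x)$ is meromorphic in $\beta$ and regular at $0$. Moreover, such a point belongs to $\Sigma_\alpha(u_0)$ for only finitely many $\alpha$ in any bounded interval.

Suppose that $|\Sigma_\alpha(u_0)|>0$ for uncountably many $\alpha$. Then there are a compact set $B\subset\R^2_+$, a number $\varepsilon>0$ and a bounded sequence of distinct $\alpha_j$ such that $|B\cap\Sigma_{\alpha_j}(u_0)|\ge\varepsilon$. The points of $B$ that lie in infinitely many $\Sigma_{\alpha_j}(u_0)$ form a set of measure at least $\varepsilon$. This contradicts the preceding paragraph.

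{\it Proof of {\rm(i)}.} Let $u_0\in\Sw$. Since $(F_{t,x},G^\alpha_{t,x})$ is smooth in $(t,x)$ and $\Omega$ is open, $\Sigma_\alpha(u_0)$ is closed and $\mathcal U_\alpha(u_0)$ is smooth outside it. The statement about $0<t<T_{\max}$ is Proposition \ref{rep}.

To verify the equation, fix $(t,x)\notin\Sigma_\alpha(u_0)$. Let $\mathcal D$ be the set of $\beta\in\C$ for which $I-K_\beta(t,x)$ and $I-K_{\bar\beta}(t,-x)$ are both invertible. Its complement is closed and discrete, so $\mathcal D$ is open and connected. It contains $0$ and $\alpha$. The functions $u_\beta$ and
$$
u^\sharp_\beta(t,x):=\overline{u_{\bar\beta}(t,-x)},
$$
together with their derivatives at $(t,x)$, are holomorphic in $\beta\in\mathcal D$. Hence so is the value at $(t,x)$ of
\begin{equation}\label{defect}
i\partial_tu_\beta+\partial_x^2u_\beta+\beta u_\beta^2u_\beta^\sharp .
\end{equation}
For small real $\beta$, \eqref{local} provides a Schwartz solution on $[0,2t]$ of NNLS with coupling $\beta$. By Proposition \ref{rep} this solution is $u_\beta$, and so \eqref{defect} vanishes. By the identity theorem it vanishes on all of $\mathcal D$, in particular at $\beta=\alpha$.

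Now let $u_0\in C_c^\infty$ and fix $t$. By \eqref{fg}, $e^{-i\zeta x/\ell}F_{t,x}$ and $e^{-i\zeta x/\ell}G^\alpha_{t,x}$ are constant multiples of the Fourier transforms of
$$
q_0(\ell y)e^{i(y-x/\ell)^2/2}\qquad\text{and}\qquad r_0^\alpha(\ell y)e^{-i(y-x/\ell)^2/2}.
$$
They are therefore entire functions of $x$ with values in $Z$. By \eqref{sym}, $K_\alpha(t,x)$ is similar, for real $x$, to an entire family of compact operators. By \eqref{FG}, its norm tends to $0$ as $x\to\pm\infty$. The analytic Fredholm theorem shows that $I-K_\alpha(t,x)$ is invertible for all but finitely many real $x$.

{\it Proof of {\rm(ii)}.} By Lemma \ref{smoothing}, every subsequence of $(u_{0,n})$ has a further subsequence along which $S(t)u_{0,n}(x)$ converges in $\C$, and the pairs $(F_{t,\pm x},G^\alpha_{t,\pm x})$ converge in $Z\times Z$, for almost every $(t,x)$. The limits are the corresponding objects for $u_0$. Recall that $\Omega$ is open and $\mathcal N$ is continuous on it. So, along this subsequence, almost every point outside $\Sigma_\alpha(u_0)$ lies outside $\Sigma_\alpha(u_{0,n})$ for large $n$, and $\mathcal U_\alpha(u_{0,n})\to\mathcal U_\alpha(u_0)$ at that point. This proves (ii). It also shows that, for compact $B\subset\R^2_+$,
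\begin{equation}\label{usc}
\limsup_{n\to\infty}|B\cap\Sigma_\alpha(u_{0,n})|\le|B\cap\Sigma_\alpha(u_0)| .
\end{equation}

{\it Proof of {\rm(iv)}.} Let $B_k=[1/k,k]\times[-k,k]$. By \eqref{usc}, the sets $\{u_0:|B_k\cap\Sigma_\alpha(u_0)|<1/k\}$ are open. Their intersection over $k\ge2$ is $\mathcal R_\alpha$. By (i), $\mathcal R_\alpha$ contains $C_c^\infty$ and is therefore dense. For $c>0$,
\begin{equation}\label{ray}
r_0^\alpha[cu_0]=c^{-1}r_0^{c^2\alpha}[u_0].
\end{equation}
Hence $\Sigma_\alpha(cu_0)=\Sigma_{c^2\alpha}(u_0)$ by \eqref{sym}, and the statement about rays follows from (iii). Continuity on $\mathcal R_\alpha$ follows from (ii), and uniqueness from the density of $C_c^\infty$.

We have used only Lemma \ref{smoothing} and the density of $C_c^\infty$ in the space of data. So the proof also applies to $\mathcal H^\sigma$.
\end{proof}

\subsection{Ill-posedness}

Fix $T>0$ and let $b>0$ satisfy $3b^2T=\pi$. The soliton
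$$
q=\frac{3b\,e^{2bx+4ib^2t}}{1+e^{3bx+3ib^2t}},\qquad r=-\frac{3b\,e^{bx-ib^2t}}{1+e^{3bx+3ib^2t}}
$$
(cf.\ \cite{AM,Gen}) is a Schwartz solution of \eqref{AKNS} on $[0,T')$ for every $T'<T$, and $|q(t,0)|\to\infty$ as $t\uparrow T$. Denote its initial data by $(\phi,\psi)$. Let $(F^0,G^0)$ be the corresponding pair \eqref{FG} at $(T,0)$, and put $K^0=K[F^0,G^0]$.

If $I-K^0$ were invertible, the right side of \eqref{formula} would be bounded near $(T,0)$. This would contradict Proposition \ref{rep}. Hence $1$ is an eigenvalue of $K^0$. The next lemma shows that this singularity survives perturbations of high frequency, once a complex parameter is adjusted.

\begin{lemma}\label{boost}
Let $(q_0^{N,\mu},r_0^{N,\mu})$, $N\ge1$, $|\mu-1|\le1/2$, be Schwartz data that depend continuously on $\mu$. Suppose that
$$
q_0^{N,\mu}=e^{iNx}\phi+\cdots,\qquad r_0^{N,\mu}=\mu e^{-iNx}\psi+\cdots,
$$
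where the dots stand for a bounded number of terms $e^{ikNx}\chi$. Here $k\in\mathbb Z$ is fixed for each term, and $\chi$ stays in a bounded subset of $\Sw$. Assume that $\chi\to0$ in $\Sw$ as $N\to\infty$, uniformly in $\mu$, for the terms with $k=1$ in $q_0^{N,\mu}$ and the terms with $k=-1$ in $r_0^{N,\mu}$. Then for every large $N$ there is $\mu_N$ such that \eqref{AKNS} has no Schwartz solution on $[0,T]$ with data $(q_0^{N,\mu_N},r_0^{N,\mu_N})$.
\end{lemma}

\begin{proof}
We evaluate \eqref{FG} at the point $(T,2NT)$, using
$$
S(t)(e^{i\xi x}\chi)=e^{i\xi x-i\xi^2t}(S(t)\chi)(x-2\xi t).
$$
A term $e^{ikNx}\chi$ contributes to $F$ a bump centred at $\ell\zeta=2(k-1)NT$, or to $G$ a bump centred at $\ell\zeta=2(k+1)NT$. The weight of $Z$ tends to zero at infinity. So, uniformly in $\mu$,
$$
F=e^{iN^2T+iN\ell\zeta}F^0+o_Z(1),\qquad G=\mu\,e^{-iN^2T+iN\ell\zeta}G^0+o_Z(1).
$$
By \eqref{sym} and Proposition \ref{multi}, $K[F,G]$ is similar to an operator $K_N(\mu)$ that is continuous in $\mu$ and converges to $\mu K^0$ in norm, uniformly in $\mu$.

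Let $X=X_1\oplus X_2$ be the Riesz decomposition for the eigenvalue $1$ of $K^0$, with $1\le d=\dim X_1<\infty$. Choose $\varepsilon\in(0,1/2)$ so that $I-\mu K^0$ is invertible on $X_2$ for $|\mu-1|\le\varepsilon$. For large $N$, the $X_2$-block of $I-K_N(\mu)$ is invertible on this disc. The determinant of its Schur complement on $X_1$ is continuous in $\mu$ and converges uniformly to
$$
\det\big((I-\mu K^0)|_{X_1}\big)=(1-\mu)^d .
$$
It therefore has winding number $d$ on the circle $|\mu-1|=\varepsilon$, and so it vanishes at some $\mu_N$ in the disc. Then $I-K_N(\mu_N)$ is not invertible. By Proposition \ref{rep}, there is no Schwartz solution on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
(i) Given $u_0\in\Sw$, put
$$
u_0^{N,\mu}=u_0+e^{iNx}\phi-\frac2\alpha\,\bar\mu\,e^{-iNx}\psi^* .
$$
Since $(e^{\pm iNx})^*=e^{\pm iNx}$, we have
$$
-\frac\alpha2(u_0^{N,\mu})^*=\mu e^{-iNx}\psi-\frac\alpha2\big(u_0^*+e^{iNx}\phi^*\big).
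$$
By Lemma \ref{boost}, the datum $u_0^{N,\mu_N}$ has $T_{\max}\le T$. Moreover $\|u_0^{N,\mu_N}-u_0\|_{H^\sigma}\lesssim N^\sigma\to0$. Since $\Sw$ is dense in $H^\sigma$, (i) follows.

(ii) Take $u_N(0)=e^{iNx}e^{-x^2/N^2}$. Then $\|u_N(0)\|_{H^\sigma}\lesssim N^{\sigma+1/2}\to0$, while $\|\widehat{u_N(0)}\|_{L^1}=1$. The space $\mathscr FL^1$ is an algebra on which $S(t)$ and $*$ are isometries. By contraction, $u_N$ exists on an interval $[0,T_0]$ independent of $N$, and
$$
\|u_N(t)-S(t)u_N(0)\|_\infty\le8|\alpha|t .
$$
Being bounded, $u_N$ is a Schwartz solution there. Finally, $|S(t)u_N(0)|\to e^{-4t^2}$ locally uniformly in $(t,x)$. It remains to take $T$ small and $N$ large.
\end{proof}

\section{Global solution of NdNLS}\label{s3}

\subsection{Reduction to the AKNS system}

For a function $v$ put
$$
\rho^\alpha[v]=\frac\alpha2\,\partial_x(v^*)+\frac{\alpha^2}4\,v(v^*)^2 .
$$
The following is the nonlocal form of a classical transformation for the derivative NLS (cf.\ \cite{Hay}).

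\begin{lemma}\label{miura}
If $v$ is a smooth solution of \eqref{NdNLS}, then $(v,\rho^\alpha[v])$ solves \eqref{AKNS}.
\end{lemma}

\begin{proof}
Let $w=\frac\alpha2v^*$ and $r=\rho^\alpha[v]=w_x+vw^2$, and write $L_\pm=\pm i\partial_t+\partial_x^2$. Since $(\partial_xf)^*=-\partial_x(f^*)$, equation \eqref{NdNLS} gives
$$
L_+v=2v^2w_x+2v^3w^2=2v^2r,\qquad L_-w=-2w^2v_x+2w^3v^2 .
$$
Using $L_-v=2v_{xx}-L_+v$, we compute
\begin{align*}
L_-(w_x)&=-4ww_xv_x-2w^2v_{xx}+6v^2w^2w_x+4vw^3v_x,\\
L_-(vw^2)&=2w^2v_{xx}-2v^2w^2w_x+2v^3w^4-4vw^3v_x+2vw_x^2+4wv_xw_x .
\end{align*}
The sum is $2v(w_x+vw^2)^2=2r^2v$.
\end{proof}

\begin{lemma}\label{smallalpha}
Let $v_0\in\Sw$ and $T>0$. For all sufficiently small real $\alpha$, \eqref{NdNLS} has a Schwartz solution on $[0,T]$.
\end{lemma}

\begin{proof}
We have $\rho^\alpha[v_0]=O(\alpha)$. By \eqref{local}, for small complex $\alpha$ system \eqref{AKNS} has a Schwartz solution $(q^\alpha,r^\alpha)$ on $[0,T]$ with data $(v_0,\rho^\alpha[v_0])$. It is holomorphic in $\alpha$, and $r^0=0$.

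Substitute formal series $v=\sum_{k\ge0}\alpha^kv^{(k)}$ and $v^*=\sum_{k\ge0}\alpha^k(v^{(k)})^*$ in \eqref{NdNLS}. The coefficients $v^{(k)}\in C^\infty([0,T];\Sw)$ are determined recursively by linear Schr\"odinger equations. The computation in Lemma \ref{miura} is valid for formal series, so $(v,\rho^\alpha[v])$ is a formal solution of \eqref{AKNS}.

A formal solution of \eqref{AKNS} with $r=O(\alpha)$ is determined recursively by its initial data. Hence $(v,\rho^\alpha[v])$ is the Taylor series of $(q^\alpha,r^\alpha)$. For small real $\alpha$, the functions $r^\alpha$ and $\rho^\alpha[q^\alpha]$ are real analytic in $\alpha$ and have the same Taylor series, so they are equal. The first equation of \eqref{AKNS} is then \eqref{NdNLS} for $q^\alpha$.
\end{proof}

The same argument gives a Schwartz solution for any given $\alpha$ if $T$ is so small that \eqref{local} holds on a complex disc centred at $0$ and containing $\alpha$. Schwartz solutions of \eqref{NdNLS} are unique by Lemma \ref{miura}.

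\subsection{Proof of Theorem \ref{main2}(i)}

We define $\Sigma_\alpha(v_0)$ and $\mathcal U_\alpha(v_0)$ as in Definition \ref{defsol}, now with
$$
q_0=v_0,\qquad r_0^\alpha=\rho^\alpha[v_0].
$$
Put $\sigma'=\min(\sigma-1,0)>-1/2$ and choose $\theta\in(1/2,1)$ with $\theta>1/2-\sigma'$. The proof of Theorem \ref{main} used only the following facts, each of which holds here.
\begin{itemize}
\item[(a)] The datum $r_0^\alpha$ is a polynomial in $\alpha$ with no constant term. Since $H^\sigma$ is an algebra, the coefficients are continuous maps $H^\sigma\to H^{\sigma'}$, so Lemma \ref{smoothing} applies. These maps preserve $\Sw$ and $C_c^\infty$.
\item[(b)] A Schwartz solution of the equation gives a Schwartz solution of \eqref{AKNS} with data $(q_0,r_0^\alpha)$, by Lemma \ref{miura}. Hence Proposition \ref{rep} applies to it.
\item[(c)] For small real $\alpha$ a Schwartz solution exists on any prescribed interval, by Lemma \ref{smallalpha}.
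\item[(d)] The scaling identity \eqref{ray} holds for $\rho^\alpha$.
\end{itemize}
The only change is that \eqref{defect} is replaced by
$$
i\partial_tu_\beta+\partial_x^2u_\beta-\beta u_\beta^2\partial_xu_\beta^\sharp-\frac{\beta^2}2u_\beta^3(u_\beta^\sharp)^2,
$$
which is again holomorphic in $\beta\in\mathcal D$. This proves Theorem \ref{main2}(i). \hfill$\Box$

\subsection{Ill-posedness}

We prove Theorem \ref{main2}(ii). With $(\phi,\psi)$ as in Lemma \ref{boost}, let
$$
v_0^{N,\mu}=N^{-1/2}\Big(e^{iNx}\phi-\frac{2i}\alpha\,\bar\mu\,e^{-iNx}\psi^*\Big).
$$
Then
$$
N^{-1/2}\rho^\alpha[v_0^{N,\mu}]=\mu e^{-iNx}\psi+\frac{i\alpha}2e^{iNx}\phi^*+\sum_{k=\pm1,\pm3}e^{ikNx}\chi_k,
$$
where $\chi_k=O(N^{-1})$ in $\Sw$, uniformly in $\mu$. Lemma \ref{boost} therefore applies to the pair
$$
\big(N^{1/2}v_0^{N,\mu},\ N^{-1/2}\rho^\alpha[v_0^{N,\mu}]\big).
$$
If $v$ were a Schwartz solution of \eqref{NdNLS} on $[0,T]$ with datum $v_0^{N,\mu_N}$, then by Lemma \ref{miura} the pair $(N^{1/2}v,N^{-1/2}\rho^\alpha[v])$ would be a Schwartz solution of \eqref{AKNS} on $[0,T]$. This is impossible for large $N$. Hence $T_{\max}\le T$, while
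$$
\|v_0^{N,\mu_N}\|_{H^\sigma}\lesssim N^{\sigma-1/2}\to0\qquad\text{for }\sigma<1/2 .
$$
This completes the proof of Theorem \ref{main2}. \hfill$\Box$

\end{document}
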